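\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ap}{Ap}

\begin{document}

\title{The slowest sumsets in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\subset\Z^d$ lie in a large dilate of a given convex body. We determine,
asymptotically, how large $N$ may have to be before the sumsets $NA$ have their
eventual size and structure. The answer is not the volume of the body, but the
largest volume spanned by $d+2$ of its points. The main step shows that the
regularity of a projective toric variety of given dimension and degree $V$
equals the largest degree of its minimal equations, up to an error $o(V)$.
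\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a finite subset of $\Z^d$ for which $A-A$ generates $\Z^d$, and let
$H(A)$ be its convex hull. The sumsets
\[
NA:=\{a_1+\cdots+a_N:\ a_1,\dots,a_N\in A\}
\]
eventually become predictable in two ways. Khovanskii \cite{Khov} proved that
$\#NA$ agrees with a polynomial in $N$. Granville and Shakan \cite{GS} proved that
\begin{equation}\label{eq:structure}
NA=(NH(A)\cap\Z^d)\setminus\bigcup_{a}\,(aN-\mathcal E(a-A)).
\end{equation}
Here $a$ runs over the vertices of $H(A)$, as in \cite{GSW}, and $\mathcal E(B)$
is the set of lattice points in the cone generated by $B$ that are not sums of
elements of $B$. Let $N(A)$ be the least positive integer from which both
statements hold. Granville and Shakan asked for a bound on the threshold in
\eqref{eq:structure} in terms of the geometry of $H(A)$.

When $d=1$ the worst case is understood. If $A\subset[0,b]$ with $b\geq 3$ then
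$N(A)\leq b-1$, while $N(\{0,1,b\})=b-2$; see \cite{GW} and \cite[\S2]{GSW}.
What should replace $b$ in higher dimensions? Write $\Vol(B)$ for $d!$ times the
volume of $H(B)$. The usual candidate is $V:=\Vol(A)$, and Granville, Shakan and
Walker \cite{GSW} have speculated that $N(A)\leq V$. We will show that the worst
case is governed instead by
\[
b(A):=\max\{\Vol(B):\ B\subset A,\ \#B\leq d+2\}.
\]
Recall that the \emph{lattice width} of $A$ is the least value of
$\max\phi(A)-\min\phi(A)$ over the non-zero linear maps $\phi:\Z^d\to\Z$.

\begin{thm}\label{Thm1}
Fix $d\geq1$ and $\epsilon>0$. If the lattice width of $A\subset\Z^d$ is
sufficiently large then
\[
N(A)\leq(1+\epsilon)\,b(A).
\]
\end{thm}

There is no restriction on $\#A$ or on the shape of $H(A)$. The best general
bounds in the literature are due to Granville, Smith and Walker \cite{GSmW}, and
are of order $(\#A)^2V$ for the size, and $V^2$ times the number of vertices for
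the structure. When $H(A)$ is a simplex, Curran and Goldmakher \cite{CG} obtained
a bound of about $(d+1)V$.

Theorem \ref{Thm1} allows us to solve the extremal problem in every convex body
$K$. We define $b(K)$ by the same formula as $b(A)$.

\begin{thm}\label{Thm2}
Let $K\subset\R^d$ be a convex body. As $k\to\infty$,
\[
\max_{A\subset kK\cap\Z^d}N(A)=(b(K)+o(1))\,k^d .
\]
\end{thm}

For example, the slowest sets in a disc of radius $k$ have $N(A)\sim4k^2$, where
the volume would suggest $2\pi k^2$. In the cube $[0,k]^3$ they have
$N(A)\sim3k^3$, rather than $6k^3$. In general Lemma \ref{lem:circuit} below and
Hadamard's inequality give $b([0,1]^d)\leq(d+2)(d+1)^{(d+1)/2}/2^{d+1}$, which is
far smaller than $d!$ for large $d$. The value of $b(K)$ for a Euclidean ball is
determined in \cite{HL}.

Behind these results lies a theorem about all sets $A$. Let $m(A)$ be the least
$m$ such that any two ways of writing a point as a sum of $N$ elements of $A$, for
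any $N$, are linked by steps that each preserve the sum and replace at most $m$
summands. Let $R=\bigoplus_N R_N$ be the toric ring of $A$ over any field, so that
$R_N$ has basis $NA$. Then $m(A)$ is the largest degree of a minimal equation of
$R$ (see \cite[Chapter 5]{St}). The \emph{Castelnuovo--Mumford regularity} is
defined in terms of local cohomology by
\[
\reg(A):=\max\{t+q:\ H^q_{\mathfrak m}(R)_t\ne0\}.
\]
It controls $N(A)$, as well as the degrees of the equations of $R$ and of all
their higher syzygies. We prove that, to leading order, it is determined by the
equations alone.

\begin{thm}\label{Thm3}
Fix $d\geq1$ and $\epsilon>0$. If $A\subset\Z^d$ and $V$ is sufficiently large then
\[
m(A)-1\leq\reg(A)\leq m(A)+\epsilon V,
\qquad\text{and so}\qquad N(A)\leq m(A)+\epsilon V .
\]
\end{thm}

The lower bound is standard. An error term is needed in the upper bound, as
$A=\{0,1,k,k^2\}$ has $m(A)=k$ and $\reg(A)=2k-2$.

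Eisenbud and Goto \cite{EG} made a conjecture for all projective varieties which
here reads $\reg(A)\leq V-\#A+d+1$. It is false for varieties in general
\cite{MP}. It holds for curves \cite{GLP}, and for toric varieties of codimension
two \cite{PS}; see \cite{CH,GGG} for recent work on the toric case. Our proofs give
Theorems \ref{Thm1} and \ref{Thm2} with $\reg(A)$ in place of $N(A)$. In the range
of Theorem \ref{Thm2} they therefore identify the true leading term, which is
usually smaller than the conjectured bound.

We can also say something about what a slow set looks like. When $d=1$, L'vovsky
\cite{Lv} bounded the regularity by the sum of the two largest gaps in $A$. In any
dimension, a slow set must have an element that is almost isolated:

\begin{thm}\label{Thm4}
Fix $d\geq1$ and $\epsilon>0$. There exist $\delta,C>0$ such that if
$A\subset\Z^d$ has $N(A)\geq\epsilon V$ then, for some $u\in A$, the set
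$u+\delta(H(A)-H(A))$ contains at most $C$ elements of $A$.
\end{thm}

These results have limits. The proofs use compactness, and so give no explicit
meaning to ``sufficiently large''. We do not know whether the hypothesis on the
width in Theorem \ref{Thm1} can be replaced by one on the volume, and we do not
prove the exact inequality $N(A)\leq V$. The lower bound in Theorem \ref{Thm2}
comes from the size of $NA$; for \eqref{eq:structure} alone we claim only the
upper bound.

Section~\ref{sec:small} treats sets with $d+2$ elements, which supply the extremal
examples. Section~\ref{sec:count} contains a counting lemma that is used
throughout. We bound $m(A)$ in section~\ref{sec:long}, and in
section~\ref{sec:reg} we prove Theorem \ref{Thm3} and deduce the other theorems.

\subsection{Representations and relations}
From now on we identify $a\in A$ with $(a,1)\in\Z^{d+1}$, and call the last
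coordinate of a point its \emph{degree}. Let $S$ be the monoid generated by $A$.
Its points of degree $N$ form a copy of $NA$, and $R$ is its monoid algebra.

For $y\in\R^A$ write $Ay=\sum_a y_aa$. A \emph{representation} of $x$ is a vector
$X\in\Z_{\geq0}^A$ with $AX=x$, and it \emph{contains} $a$ if $X_a\geq1$. A
\emph{relation} is a vector $y\in\R^A$ with $Ay=0$, and its degree is
$\deg y=\frac12\sum_a|y_a|$. We write $y\sqsubseteq z$ if each $y_a$ lies between
$0$ and $z_a$. We write $[y]$ for the result of rounding each entry of $y$ towards
$0$, and $e_a$ and $1_I$ for the indicator vectors of $a\in A$ and $I\subset A$.

A set is \emph{dissociated} if its subsets have distinct sums. The
lexicographically least representation $X$ of a point has dissociated support.
Indeed, if $I\neq I'$ are subsets of $\supp X$ with the same sum, then
$X\pm(1_I-1_{I'})$ are both representations, and one of them precedes $X$.

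Choose a basis $\sigma_0\subset A$ of $\R^{d+1}$ for which $\Delta:=\Vol(\sigma_0)$
is maximal, and let $\|\cdot\|$ be the maximum norm with respect to this basis.
Cramer's rule gives $\|a\|\leq1$ for all $a\in A$. Therefore
$\Delta\leq b(A)\leq V\ll\Delta$, and the lattice width of $A$ is at most $2\Delta$.
Moreover
\begin{equation}\label{eq:count}
\#\{x\in\Z^{d+1}:\ \|x\|\leq n\}\ll n^{d+1}\Delta\qquad\text{for }n\geq1.
\end{equation}
Implied constants may always depend on $d$. When we argue with a sequence of sets
$A$, they may also depend on the sequence.

\section{Sets with $d+2$ elements}\label{sec:small}

\begin{lemma}\label{lem:circuit}
Let $\sigma\subset A$ be a basis of $\R^{d+1}$, let $a\in A\setminus\sigma$, and put
$B=\sigma\cup\{a\}$. The relations supported on $B$ are the multiples of an integer
relation $c$ with $|c_u|=\Vol(B\setminus\{u\})$ for each $u\in B$, and
$\deg c=\Vol(B)$.
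\end{lemma}

\begin{proof}
Cramer's rule gives $c$. The simplices $H(B\setminus\{u\})$ with $c_u>0$
triangulate $H(B)$, and their volumes add up to $\deg c$.
\end{proof}

A \emph{circuit} is a non-zero integer relation of minimal support whose entries
have gcd $1$. By Lemma \ref{lem:circuit}, every circuit has degree at most $b(A)$.
We will use the fact that every relation $y$ is a sum $\sum_ky_k$, where each
$y_k\sqsubseteq y$ is a positive multiple of a circuit \cite[Chapter 4]{St}. In
such a sum $\deg y=\sum_k\deg y_k$.

Now suppose that $\#A=d+2$. Since $A$ generates $\Z^{d+1}$, the entries of $c$ have
gcd $1$. Hence each point of $S$ has exactly one representation that does not
dominate the positive part of $c$, and so
\[
\#NA=\binom{N+d+1}{d+1}-\binom{N-V+d+1}{d+1},
\]
where the last term is omitted if $N<V$. As a polynomial, that term does not vanish
at $N=V-d-2$. We recover the bound of Curran and Goldmakher \cite{CG},
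\begin{equation}\label{eq:CG}
N(A)\geq V-d-1\qquad\text{when }\#A=d+2.
\end{equation}

\begin{prop}\label{prop:lower}
Let $K$ be a convex body and $\epsilon>0$. If $k$ is large then there is a set
$A\subset kK\cap\Z^d$, with $A-A$ generating $\Z^d$, for which
$N(A)\geq(b(K)-\epsilon)k^d$.
\end{prop}

\begin{proof}
Choose small cubes $K_0,\dots,K_{d+1}\subset K$ such that any set with one point in
each has normalized volume at least $b(K)-\epsilon/2$. Fix a lattice point
$a_0\in kK_0$, and choose lattice points $a_i\in kK_i$ at random. By \eqref{eq:CG}
it suffices that, with positive probability, the $d\times(d+1)$ matrix with columns
$a_i-a_0$ has rank $d$ modulo every prime.

As $k\to\infty$, the probability that this holds for all primes $p\leq p_0$ tends
to $\prod_{p\leq p_0}\prod_{j=2}^{d+1}(1-p^{-j})$, which is bounded away from $0$.
For the larger primes we use Ekedahl's sieve \cite[Lemma 21]{PoSt}: given two
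coprime integer polynomials, the integer points at which their values share a prime
factor $>p_0$ have upper density tending to $0$ as $p_0\to\infty$. Applying this to
two of the maximal minors completes the proof.
\end{proof}

\section{Sums that avoid given elements}\label{sec:count}

Suppose that a point can be written using many copies of $a$ when real coefficients
are allowed, but that none of its representations contains $a$. If we walk from a
representation towards the real solution, then our partial sums can never repeat.
Walks of this kind appear in \cite{DGS} and \cite{EW}. We combine them with the
subset sum argument that Eisenbrand and Shmonin \cite{ES} used to find sparse
representations.

\begin{lemma}\label{lem:walk}
Let $X$ be a representation of $x$, let $Y\in\R_{\geq0}^A$, and put $z=Y-X$. Let
$F\subset A$ have one or two elements, and suppose that no representation of $x$
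contains all of $F$. Let $B\subset A$ be dissociated, and let $M>0$. Suppose that
each $a\in B\cup F$ has $X_a\geq1$ or $Y_a\geq M$. Then the points
\[
A([sz]-1_I),\qquad s\in[0,\tfrac12]\cap\tfrac1M\Z,\quad I\subset B\setminus F,
\]
are distinct. Consequently, if $\|AY-x\|\leq n$ and $\#(\supp X\cup\supp Y)\leq n$, then
\begin{equation}\label{eq:walk}
2^{\#B}M\ll n^{d+1}\Delta .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that distinct pairs $(s,I)$ and $(s',I')$ give the same point. As $B$ is
dissociated we may assume that $s>s'$. Let $Z=X+[sz]-[s'z]$. If $X_a\geq1$ then
$Z_a\geq X_a-\lfloor X_a/2\rfloor\geq1$. If $X_a=0$ then
$Z_a=\lfloor sY_a\rfloor-\lfloor s'Y_a\rfloor\geq0$, and this is at least $1$ when
$Y_a\geq M$. Thus $Z$ is non-negative, and is positive on $B\cup F$. But then
$Z-1_I+1_{I'}$ is a representation of $x$ containing all of $F$, a contradiction.

There are at least $2^{\#B}M/8$ of these points, each of norm at most $3n$, so
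\eqref{eq:walk} follows from \eqref{eq:count}.
\end{proof}

\section{Long relations}\label{sec:long}

\subsection{Long relations involve few elements}

\begin{prop}\label{prop:few}
Suppose that $m=m(A)\geq\epsilon\Delta$. There is a point $x$ of degree $m$, with
representations $X$ and $X'$, such that no representation of $x$ contains both an
element of $\supp X$ and an element of $\supp X'$, and such that
$n:=\#\supp X+\#\supp X'\ll_\epsilon1$.
\end{prop}

\begin{proof}
By the minimality of $m$, the representations of some point $x$ of degree $m$ are
not all linked by steps that replace fewer than $m$ summands. That is, if we join
two representations of $x$ whenever they contain a common element, then we obtain a
disconnected graph. Let $X$ and $X'$ be the lexicographically least members of two
of its components. This gives the first claim.

Both supports are dissociated, since the representations $X\pm(1_I-1_{I'})$
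considered earlier are adjacent to $X$. We may assume that $\#\supp X\geq n/2$.
Pick $u\in\supp X$, and $u'$ with $X'_{u'}\geq m/n$. Applying \eqref{eq:walk} with
$Y=X'$, $F=\{u,u'\}$ and $B=\supp X$ gives $2^{n/2}m/n\ll n^{d+1}\Delta$, so that
$n\ll_\epsilon1$.
\end{proof}

\begin{prop}\label{prop:isolated}
If $m(A)\geq\epsilon\Delta$ then there exist $u\in A$ and an integer
$1\leq k\ll_\epsilon1$ such that only $O_\epsilon(1)$ elements $a\in A$ satisfy
$\|a-u\|\leq1/k$.
\end{prop}

\begin{proof}
In the notation of Proposition \ref{prop:few}, let $z=X'-X$ and $M=m/n$, and choose
$u,u'$ with $X_u,X'_{u'}\geq M$. Let $k$ be large in terms of $d$ and $\epsilon$. We
may assume that $M\geq2k+2$, since otherwise $\#A\ll\Delta\ll_\epsilon1$. If
$\|a-u\|\leq1/k$ then the points
\[
A[sz]+l(a-u),\qquad s\in[0,\tfrac12]\cap\tfrac1M\Z,\quad l=0,1,\dots,k,
\]
have norm at most $n+1$. We have listed at least $kM/2$ points, so two of them
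coincide by \eqref{eq:count}. These have different values of $l$, by Lemma
\ref{lem:walk}. We obtain a relation
\[
\lambda=[sz]-[s'z]+l(e_a-e_u)\qquad\text{with }1\leq l\leq k.
\]
If $s>s'$ then $X+\lambda$ is a representation of $x$ containing both $u$ and $u'$.
If $s'-s\geq(k+1)/M$ then so is $X'+\lambda$. Therefore $0\leq s'-s\leq k/M$, and the
entries of $[sz]-[s'z]$ are at most $kn+1$ in absolute value. This leaves
$O_\epsilon(1)$ possibilities for that vector and for $l$, which together determine
$a$.
\end{proof}

\subsection{Sets of large width}

\begin{prop}\label{prop:wide}
Fix $\epsilon>0$. If the lattice width of $A$ is sufficiently large then
$m(A)\leq(1+\epsilon)b(A)$.
\end{prop}

\begin{proof}
If not, there is a sequence of sets $A$, with width tending to infinity, for which
$m=m(A)>(1+\epsilon)b(A)$. In particular $m\geq\Delta\to\infty$. Let $g=X-X'$ be
given by Proposition \ref{prop:few}. It is a relation of degree $m$ with bounded
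support, and
\begin{equation}\label{eq:primitive}
\text{the only integer relations $\lambda\sqsubseteq g$ are $0$ and $g$,}
\end{equation}
since otherwise $X-\lambda$ would meet both $\supp X$ and $\supp X'$.

Let $A_0=\sigma_0\cup\supp g$. Passing to a subsequence, we may label the elements
of $A_0$ by a fixed set, and write $A_0=A_\infty\cup J$, where $|g_a|\to\infty$ for
$a\in A_\infty$ and $g_j$ is constant for $j\in J$. Let $L$ be the lattice of
integer relations supported on $A_0$, and let $\rho$ be its rank.

\medskip\noindent\emph{A basis for $L$.}
If $\iota$ is the index of $\Z A_0$ in $\Z^{d+1}$ then
\[
\det L=\frac1\iota\Big(\sum_{\sigma\subset A_0,\ \#\sigma=d+1}\Vol(\sigma)^2\Big)^{1/2}
\ll\frac\Delta\iota .
\]
The symmetric convex body
$\{sg+e:\ |s|\leq\frac12,\ e\in\R L,\ |e|_\infty\leq\frac12\}$ has
$\rho$-dimensional volume $\gg m$. It contains no non-zero point of $L$, by
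\eqref{eq:primitive}. Minkowski's first theorem gives $\det L\gg m$, so that
$\det L\asymp m$ and $\iota=O(1)$. The successive minima of the body are at least
$1$, and their product is $O(1)$ by Minkowski's second theorem. They are therefore
all bounded, and $L$ has a basis
\[
\lambda_i=s_ig+O(1),\qquad s_i=O(1),\qquad 1\leq i\leq\rho .
\]
Replacing one $\lambda_i$ by $g$ gives a parallelepiped of volume $O(m)$, so $g$ has
bounded coordinates in this basis. Along a subsequence, these coordinates and the
entries of the $\lambda_i$ on $J$ are constant, and each $s_i$ converges.

We now identify $L$ with $\Z^\rho$, and call a relation \emph{fixed} if its
coordinates do not vary along the sequence. There is a homomorphism
$\eta:\Z^\rho\to\R$, with $\eta(g)=1$, such that every fixed relation satisfies
\begin{equation}\label{eq:eta}
\lambda=(\eta(\lambda)+o(1))\,g+O(1).
\end{equation}
Let $L_\infty$ consist of the elements of $L$ that vanish on $J$, and let
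$L_0=L_\infty\cap\ker\eta$. As sublattices of $\Z^\rho$, these do not vary.

\medskip\noindent\emph{Three observations.}

(a) \emph{The group $G=\Z A_0/\Z A_\infty$ is finite.} It is the quotient of $\Z^J$
by the image of $L$, and so does not vary. If it were infinite, then a fixed non-zero
homomorphism $G\to\Z$ would give a non-zero linear form $\phi$ on $\R^{d+1}$ that
vanishes on $A_\infty$ and takes bounded integer values on $A_0$. Then $\iota\phi$
would be integral on $\Z^{d+1}$, non-constant on $A$, and bounded on $A$ (as
$\sigma_0\subset A_0$). This is impossible since the width tends to infinity.

(b) \emph{No fixed relation $\lambda$ has $0<\eta(\lambda)<1$ and $\lambda_j$ between
$0$ and $g_j$ for all $j\in J$.} By \eqref{eq:eta}, such a $\lambda$ would eventually
contradict \eqref{eq:primitive}.

(c) \emph{If $\lambda$ is fixed, $\eta(\lambda)>0$, and $y\in\R L_0$ satisfies
$y\sqsubseteq\lambda$, then $\deg y=o(m)$.} Indeed $L_0$ has a basis of vectors of
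the form $o(1)g+O(1)$, so $\det L_0=o(m)$. If $\deg y\gg m$ along a subsequence, then
Minkowski's first theorem gives a non-zero point $sy+e$ of $L_0$ with
$0\leq s\leq1/(4\eta(\lambda))$ and $|e|_\infty\leq\frac12$. As $y$ is supported on
$A_\infty$, \eqref{eq:eta} gives $sy\sqsubseteq g/3$, and so this point contradicts
\eqref{eq:primitive}.

\medskip
We will find a fixed $\lambda$ with $\eta(\lambda)\geq1$ and
$\deg\lambda\leq b(A)+o(m)$. By \eqref{eq:eta} this gives $m\leq(1+o(1))b(A)$, the
desired contradiction.

\medskip\noindent\emph{Case I: $L_0\ne L_\infty$.}
By (b), the group $\eta(L_\infty)$ misses the interval $(0,1)$, and so equals
$\gamma\Z$ for some $\gamma\geq1$. Extend $\xi=\eta/\gamma:L_\infty\to\Z$ linearly to
$\R L_\infty$, and fix $\lambda\in L_\infty$ with $\xi(\lambda)=1$. Write
$\lambda=\sum_k\mu_kc_k$, where the $c_k$ are circuits, $\mu_k>0$ and
$\mu_kc_k\sqsubseteq\lambda$. Let $\sum'$ denote summation over those $k$ with
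$\xi(c_k)\geq1$, and choose $\theta\in(0,1]$ so that $\theta\sum'\mu_k\xi(c_k)=1$.
Then $y=\lambda-\theta\sum'\mu_kc_k$ satisfies the hypotheses of (c). Since
$\theta\sum'\mu_k\leq1$, we have
\[
\deg\lambda=\deg y+\theta\,{\sum}'\mu_k\deg c_k\leq o(m)+b(A).
\]

\medskip\noindent\emph{Case II: $L_0=L_\infty$.}
Now $\eta(\lambda)=\sum_{j\in J}h_j\lambda_j$ for some real numbers $h_j$, and
$\sum_jh_jg_j=1$. Let $D=\#G$. We claim that $D|h_j|\geq1$ for some $j$. If not, form
a list with $|g_j|$ copies of $\operatorname{sign}(g_j)e_j\in\Z^J$ for each $j$ with
$h_jg_j>0$. The list has more than $D$ terms, so by the pigeonhole principle some
non-empty sublist of at most $D$ terms sums to $0$ in $G$. Its sum is the restriction
to $J$ of a fixed relation, and this relation contradicts (b).

Taking such a $j$, fix a relation $\lambda$ whose restriction to $J$ is $\pm De_j$,
with $\eta(\lambda)\geq1$. Decompose $\lambda$ into multiples of circuits, and
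collect together those that do not involve $j$. This gives $\lambda=y+\sum_ky_k$,
where $y$ satisfies the hypotheses of (c), and $\sum_k|(y_k)_j|=D$. By (a), $A_\infty$
spans $\R^{d+1}$, so each $y_k$ is supported on $\sigma\cup\{j\}$ for some basis
$\sigma\subset A_\infty$. Now $\Vol(\sigma)=[\Z^{d+1}:\Z\sigma]\geq D$, and so Lemma
\ref{lem:circuit} gives $\deg y_k\leq|(y_k)_j|\,b(A)/D$. Summing over $k$ we again
find that $\deg\lambda\leq b(A)+o(m)$.
\end{proof}

\section{From relations to sumsets}\label{sec:reg}

\subsection{Two algebraic lemmas}
The first is well known (compare \cite{CEM}). For the facts about local cohomology,
see \cite[Chapters 3 and 4]{BH}.

\begin{lemma}\label{lem:threshold}
We have $N(A)\leq\max\{1,\reg(A)\}$.
\end{lemma}

\begin{proof}
As $H^0_{\mathfrak m}(R)=0$, all the local cohomology of $R$ vanishes in degrees
$N\geq\reg(A)$. For such $N$ the Grothendieck--Serre formula shows that $\#NA$ equals
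the Hilbert polynomial. Now let $x$ belong to the right side of \eqref{eq:structure},
viewed as a point of degree $N$. For each vertex $a$ we have $x+ka\in S$ for some
$k$. The vertices generate an $\mathfrak m$-primary ideal, so the monomial of $x$ is
a regular function on the punctured spectrum of $R$. It lies in $R$ because
$H^1_{\mathfrak m}(R)_N=0$, and so $x\in NA$. The reverse inclusion holds for all $N$.
\end{proof}

For $v\in A$ define the \emph{Ap\'ery set} $\Ap(v):=\{x\in S:\ x-v\notin S\}$. These
are the points of $S$ with no representation containing $v$, and they index a basis
of $R/vR$.

\begin{lemma}\label{lem:koszul}
There is a point $p\in\Z^{d+1}$, of degree $t$ with $\reg(A)-d-1\leq t\leq\reg(A)$,
such that the set $\mathcal W=\{p+A1_I:\ I\subset A,\ \#I\leq d+1\}$ has the
following properties.
\begin{enumerate}
\item[(i)] For every $v\in A$, some $w\in\mathcal W$ lies in $\Ap(v)$.
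\item[(ii)] For all distinct $a,v\in A$, there is $w\in\mathcal W$ such that exactly
one of $w$ and $w+a$ lies in $\Ap(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $B\subset A$ and a $\Z^{d+1}$-graded $R$-module $M$, let $K^\bullet(B;M)$ be the
Koszul cochain complex, graded so that
\[
K^i(B;M)_x=\bigoplus_{I\subset B,\ \#I=i}M_{x+A1_I}.
\]
Choose $q\leq d+1$ and $p$ with $H^q_{\mathfrak m}(R)_p\ne0$, where the degree $t$ of
$p$ satisfies $t+q=\reg(A)$. The tensor product of the Koszul and \v Cech complexes
gives a spectral sequence
\[
E_2^{i,j}=H^iK^\bullet(A;H^j_{\mathfrak m}(R))_p\ \Longrightarrow\
H^{i+j}K^\bullet(A;R)_p .
\]
For each $i\geq1$ the module $H_{\mathfrak m}^{q-i+1}(R)$ vanishes in degree $t+i$.
Hence $E_2^{0,q}=H^q_{\mathfrak m}(R)_p$, and all the differentials leaving this term
are zero. Therefore $H^qK^\bullet(A;R)_p\ne0$. As $v$ is not a zero divisor on $R$,
this says that
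\[
H^{q-1}K^\bullet(A\setminus\{v\};R/vR)_{p+v}\neq0,
\]
which implies (i). Up to a shift, this last complex is the mapping cone of
multiplication by $a$,
\[
K^\bullet(A\setminus\{a,v\};R/vR)_{p+v}\longrightarrow
K^\bullet(A\setminus\{a,v\};R/vR)_{p+v+a}.
\]
If (ii) failed then this map would be an isomorphism on $K^i$ for every $i\leq d$,
and so the cohomology group above would vanish.
\end{proof}

By (i) and Carath\'eodory's theorem, there is $Y_0\in\R^A_{\geq0}$ with at most $d+1$
non-zero entries and $AY_0\in\mathcal W$. Some $v_0\in A$ has
$(Y_0)_{v_0}\geq t/(d+1)$. Let $X_0$ be the lexicographically least representation of
a point of $\mathcal W\cap\Ap(v_0)$, and let $B$ be its support. Then \eqref{eq:walk}
gives $2^{\#B}t\ll(\#B+2d+2)^{d+1}\Delta$, and so, for every set $A$,
\begin{equation}\label{eq:linear}
\reg(A)\ll\Delta .
\end{equation}

\subsection{The two ends}
In this subsection and the next, $A$ runs through a sequence of sets for which
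$t\asymp\Delta\to\infty$. All elements and vectors vary with $A$, and we pass to
subsequences freely. A vector $Y\in\R_{\geq0}^A$ is \emph{admissible} if it has
$O(1)$ non-zero entries and $\|AY-p\|=O(1)$. An element $a$ is \emph{large in $Y$} if
$Y_a\gg t$. The entries of an admissible vector sum to $t+O(1)$, so some element is
large in it.

Lemma \ref{lem:walk} provides admissible vectors, as follows.

\begin{lemma}\label{lem:admissible}
Let $x\in S$ with $\|x-p\|=O(1)$. Let $F$ consist of one or two elements that are
large in some admissible vector, and suppose that no representation of $x$ contains
all of $F$. If a representation of $x$ is a sum of at most three vectors in
$\Z^A_{\geq0}$ with dissociated supports, then it is admissible. The bound on its
support is uniform over all such representations.
\end{lemma}

\begin{proof}
Let $B$ be the largest of the three supports. We may apply \eqref{eq:walk} with
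$M\gg\Delta$ and $n=3\#B+O(1)$, and so $\#B=O(1)$.
\end{proof}

For admissible $X$ and $Y$, write $X\to Y$ if $X$ is integral and there is a set $F$
of one or two elements, large in $Y$, such that no representation of $AX$ contains
all of $F$. The next result is the key to Theorem \ref{Thm3}. The idea is that the
walk from $X$ to $Y$ already uses up a positive proportion of the available lattice
points. There is then room for only one direction in which integer relations fail to
approximate real ones, and $X$ must be at one of the two ends in that direction.

\begin{prop}\label{prop:ends}
Let $\mathcal Y$ be a family of a fixed number of admissible vectors. Call
$X\in\mathcal Y$ \emph{blocked} if $X\to Y$ for some $Y\in\mathcal Y$. Along a
subsequence, the blocked vectors can be coloured with two colours so that blocked
vectors $X$ and $X'$ have different colours whenever $X\to X'$.
\end{prop}

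\begin{proof}
Label the union of the supports by a fixed set, and for $a$ in this union put
$r_a=\max_{Y\in\mathcal Y}Y_a$. We may assume that $r_a\to\infty$ for $a$ in a set
$T$, and that the other $r_a$ are bounded. Define
\[
\pi(y)=(y_a/r_a)_{a\in T}\in\R^T .
\]
We may assume that $\pi(Y)$ converges for each $Y\in\mathcal Y$, and we write
$\overline y=\lim\pi(y)$ when the limit exists.

Let $\Lambda$ be the lattice of integer relations supported on $T$. The functions
$\operatorname{dist}(\cdot,\pi(\Lambda))$ are $1$-Lipschitz and vanish at $0$, so we
may assume that they converge. The zero set $\mathcal G$ of their limit consists of
the limits of sequences $\pi(\lambda)$ with $\lambda\in\Lambda$, and is a closed
subgroup of $\R^T$. Its identity component is a linear subspace $W$, and there is
$\delta>0$ such that every element of $\mathcal G$ of length less than $\delta$ lies
in $W$. Let $\tau(Y)$ be the image of $\overline Y$ in $\R^T/W$.

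Let $X$ be blocked, and let $F$ be a set that shows this. Note that $F\subset T$.

We first show that $\tau$ is not constant on $\mathcal Y$. Let $Y^*$ be the average
of $\mathcal Y$, so that every entry of $\overline{Y^*}$ is positive. If
$\tau(Y^*)=\tau(X)$ then there are $\lambda\in\Lambda$ with
$\overline\lambda=\frac12(\overline{Y^*}-\overline X)$. Then $X+\lambda$ agrees with
$X$ outside $T$, and is eventually positive on $T$. It is therefore a representation
of $AX$ containing all of $F$, which is impossible.

Next let $Y$ be any convex combination of $\mathcal Y$, with fixed coefficients, in
which the elements of $F$ are large. Put $z=Y-X$ and $M=\min_{a\in F}Y_a\gg\Delta$,
and let $z'$ be the difference of any two members of $\mathcal Y$. We claim that
\begin{equation}\label{eq:line}
\overline{z'}\in W+\R\overline z .
\end{equation}
Fix $\alpha\in(0,\frac12)$ so small that
$\alpha(|\overline z|+|\overline{z'}|)<\delta$, and that $\alpha|z_a|<1$ and
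$\alpha|z'_a|<1$ for all $a\notin T$. For an integer $k\geq1$ consider the points
\[
A([sz]+[\theta z']),\qquad s\in[0,\alpha]\cap\tfrac1M\Z,\quad
\theta\in\{0,\tfrac\alpha k,\tfrac{2\alpha}k,\dots,\alpha\}.
\]
Their norms are bounded independently of $k$, and we have listed at least
$k\alpha M$ of them. By \eqref{eq:count}, two of them coincide if $k$ is a large
enough constant. Their parameters $(s,\theta)$ and $(s',\theta')$ satisfy
$\theta\ne\theta'$, by Lemma \ref{lem:walk}. The corresponding difference $\lambda$ is
an integer relation, and it vanishes outside $T$ by the choice of $\alpha$. Along a
subsequence $\pi(\lambda)$ converges to $\beta\overline z+\beta'\overline{z'}$, where
$|\beta|\leq\alpha$ and $\alpha/k\leq|\beta'|\leq\alpha$. This limit is an element of
$\mathcal G$ of length less than $\delta$, and so lies in $W$. This proves
\eqref{eq:line}.

Since $\tau$ is not constant, \eqref{eq:line} shows that the convex hull of
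$\tau(\mathcal Y)$ is a line segment of positive length. It also shows that
$\overline z\notin W$; that is, $\tau(Y)\ne\tau(X)$ for every such $Y$. It follows
that $\tau(X)$ is an endpoint of the segment. Otherwise we could write $\tau(X)$ as a
convex combination of $\tau(\mathcal Y)$ with every coefficient positive, and the
elements of $F$ would be large in the corresponding $Y$.

We colour each blocked $X$ by the endpoint $\tau(X)$. If $X\to X'$ then we may take
$Y=X'$ above, and so $\tau(X)\ne\tau(X')$.
\end{proof}

\subsection{The proof of Theorem \ref{Thm3}}
By Lemma \ref{lem:threshold} we need only prove the upper bound on $\reg(A)$. If it
fails then there is a sequence of sets with $V\to\infty$ and
$\reg(A)>m(A)+\epsilon V$. By \eqref{eq:linear} we have $t\asymp\Delta$ and
$t-m(A)\gg t$. We will contradict Proposition \ref{prop:ends} by constructing a cycle
of odd length.

Lemma \ref{lem:koszul}(i) and Lemma \ref{lem:admissible} show that if $u$ is large in
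some admissible vector, then there is an admissible representation $U$ of a point of
$\Ap(u)$. It satisfies $U\to Y$ for every admissible $Y$ in which $u$ is large.

We already have $X_0\to Y_0$. Choose $v$ large in $X_0$, and an admissible
representation $X_1$ of a point of $\Ap(v)$, so that $X_1\to X_0$. Choose $a$ large in
$X_1$. Then $a\neq v$, and both are large in $Y_1:=\frac12(X_0+X_1)$. Let $w$ be given
by Lemma \ref{lem:koszul}(ii), and put $x=w+a$.

Suppose first that $x\in\Ap(v)$ and $w\notin\Ap(v)$. Then $w\notin S$, for otherwise
$w-v\in S$ and so $x-v\in S$. Hence $x\in\Ap(a)$ as well. The lexicographically least
representation $Z$ of $x$ is admissible, and $Z\to X_0$, $Z\to X_1$ and $X_1\to X_0$.
This triangle contradicts Proposition \ref{prop:ends}.

Therefore $w\in\Ap(v)$ and $x-v\in S$. Since $x-v-a\notin S$, we have $x-v\in\Ap(a)$,
and no representation of $x$ contains both $a$ and $v$. Let $Q$ and $P$ be the
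lexicographically least representations of $w$ and $x-v$ respectively. They are
admissible, and
\begin{equation}\label{eq:opposite}
Q\to X_0,\qquad X_1\to X_0,\qquad P\to X_1 .
\end{equation}
Thus $Q$ and $P$ must receive different colours. We now use the bound on $m(A)$ to
show that they receive the same colour.

Choose $u$ large in $Q$ and $u'$ large in $P$. Choose an integer $\ell\asymp t$ for
which $\ell\leq Q_u$ and $\ell\leq P_{u'}$, and for which $3\ell$ and $m(A)+\ell$ are
at most the degree of $x$. Form a graph $\Gamma$ whose vertices are the points
$y\in S$ of degree $\ell$ with $x-y\in S$, by joining $y$ to $y'$ when $x-y-y'\in S$.
Any two subsums of length $\ell$ of a single representation of $x$ have a common
neighbour, since there is a third such subsum disjoint from both. In particular every
vertex has a neighbour. By the definition of $m(A)$, the representations $Q+e_a$ and
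$P+e_v$ of $x$ are linked by a chain in which consecutive members share at least
$\ell$ summands. Hence there is a path in $\Gamma$ from $\ell u$ to $\ell u'$.

This path may be very long, and we have to shorten it. Let $Z_y$ be the
lexicographically least representation of the vertex $y$, except that we take
$Z_{\ell u}=\ell e_u$ and $Z_{\ell u'}=\ell e_{u'}$. Let $u(y)$ be an element at which
$Z_y$ is maximal. For each edge $yy'$, add to $Z_y+Z_{y'}$ the lexicographically least
representation of $x-y-y'$, to obtain a representation $Z_{yy'}$ of $x$. By Lemma
\ref{lem:admissible} with $F=\{a,v\}$, there is a constant $n_1$ such that every
$Z_{yy'}$ has at most $n_1$ non-zero entries. Its entries at $u(y)$ and $u(y')$ are
therefore at least $\ell/n_1$.

We claim that the set $\mathcal U$ of all the elements $u(y)$ has bounded size. Let
$B$ be a maximal dissociated subset of $\mathcal U$, of size $r$, so that
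$\#\mathcal U\leq3^r$. For each element of $B$ select a vector $Z_{yy'}$ that contains
at least $\ell/n_1$ copies of it, and let $Y$ be the average of these $r$ vectors and
$Y_1$. We apply \eqref{eq:walk} with $X=Q+e_a$, $F=\{a,v\}$, $M\gg t/r$ and $n\ll r$.
This gives $2^r\ll r^{d+2}$, which proves the claim.

Now map our path into $\mathcal U$ by $y\mapsto u(y)$, and erase the loops. We obtain
elements $u=u_0,u_1,\dots,u_k=u'$, where $k$ is bounded and so may be assumed
constant. We also obtain admissible representations $Z_1,\dots,Z_k$ of $x$, such that
$u_{i-1}$ and $u_i$ are large in $Z_i$. Each of these satisfies $Z_i\to Y_1$. Put
$Z_0=Q$ and $Z_{k+1}=P$, and let $U_i$ be an admissible representation of a point of
$\Ap(u_i)$. Then
\[
U_i\to Z_i\quad\text{and}\quad U_i\to Z_{i+1}\qquad\text{for }0\leq i\leq k.
\]
Apply Proposition \ref{prop:ends} to the family consisting of $Y_0,Y_1,X_0,X_1$, the
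$Z_i$ and the $U_i$. The vectors $X_0,X_1,Z_i,U_i$ are all blocked, and so
$Z_0,\dots,Z_{k+1}$ all have the same colour. This contradicts \eqref{eq:opposite}.
\qed

\subsection{The proofs of Theorems \ref{Thm1}, \ref{Thm2} and \ref{Thm4}}

\begin{proof}[Proof of Theorem \ref{Thm1}]
As the width tends to infinity, so does $V$. Since $V\ll b(A)$, Theorem \ref{Thm3} and
Proposition \ref{prop:wide} give
\[
\reg(A)\leq m(A)+o(V)\leq(1+o(1))\,b(A).
\]
The result follows from Lemma \ref{lem:threshold}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
The lower bound is Proposition \ref{prop:lower}. For the upper bound we may assume
that $A\subset kK$ has $\reg(A)\geq b(K)k^d$. Then $V\gg_K k^d$ by \eqref{eq:linear}.
As $H(A)$ has diameter $O_K(k)$, its Euclidean width is $\gg_K k$, and hence so is its
lattice width. Theorem \ref{Thm1} now gives
$N(A)\leq(1+o(1))b(A)\leq(1+o(1))b(K)k^d$.
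\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm4}]
If $V$ is bounded in terms of $d$ and $\epsilon$ then so is $\#A$, by
\eqref{eq:count}. Otherwise Theorem \ref{Thm3} gives $m(A)\geq\epsilon V/2$, and the
result follows from Proposition \ref{prop:isolated}, with $\delta=1/(2k)$.
\end{proof}

\end{document}
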